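\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\findim}{findim}
\newcommand{\GP}{\mathscr{GP}}
\newcommand{\GI}{\mathscr{GI}}
\newcommand{\PGF}{\mathscr{PGF}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Proj}{\mathbf{Proj}}
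\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\Flat}{\mathbf{Flat}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Virtually Gorenstein Noether algebras are weakly Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W. Li showed that virtually Gorenstein Artin algebras are weakly Gorenstein. We extend this theorem, including its version for infinitely generated modules, to all algebras that are module-finite over a commutative Noetherian ring. No dualizing complex and no bound on the Krull dimension are assumed. Over a semilocal base ring, a fixed finite number of Ext groups already detects the finitely generated Gorenstein projective modules. We then show that the theorem is false for Noetherian rings in general: over every field there is a virtually Gorenstein Noetherian domain of Krull dimension one that is not weakly Gorenstein. Finally, we show that the Finitistic Dimension Conjecture fails for virtually Gorenstein Artin algebras.
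\end{abstract}

\section{Introduction}

Throughout, $\Lambda$ is a ring that is Noetherian on both sides. Modules are right modules unless we say otherwise, and left modules are regarded as modules over $\Lambda^{\op}$. We call $\Lambda$ a \emph{Noether $R$-algebra} if it is an algebra over a commutative Noetherian ring $R$ and is finitely generated as an $R$-module. When $R$ is Artinian, this is an Artin algebra. The classes of projective, injective and flat modules are written $\Proj(\Lambda)$, $\Inj(\Lambda)$ and $\Flat(\Lambda)$. For a class $\mathscr C$ of modules, ${}^\perp\mathscr C$ and $\mathscr C^\perp$ are its left and right orthogonal classes with respect to $\Ext^1$, while ${}^{\perp_\infty}\mathscr C$ and $\mathscr C^{\perp_\infty}$ refer to all $\Ext^i$ with $i\geq1$.

\begin{defn}[\cite{EJ}]
A module is \emph{Gorenstein projective} if it is a cycle of an exact complex $P$ of projective modules such that $\Hom_\Lambda(P,Q)$ is exact for every projective module $Q$. The dual notion is that of a \emph{Gorenstein injective} module. These modules form the classes $\GP=\GP(\Lambda)$ and $\GI=\GI(\Lambda)$. A module is \emph{Gorenstein flat} if it is a cycle of an exact complex $F$ of flat modules such that $F\otimes_\Lambda E$ is exact for every injective left module $E$.
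\end{defn}

\begin{defn}[\cite{RZ}]
The ring $\Lambda$ is \emph{right weakly Gorenstein} if every finitely generated module in ${}^{\perp_\infty}\Lambda$ is Gorenstein projective. It is \emph{weakly Gorenstein} if $\Lambda^{\op}$ has this property too.
\end{defn}

\begin{defn}[\cite{BR}; see \cite{ZAD,DLW} beyond Artin algebras]
The ring $\Lambda$ is \emph{virtually Gorenstein} if $\GP^\perp={}^\perp\GI$.
\end{defn}

The last condition is imposed on right modules only. Li \cite[Theorem 1.7]{Li} proved that a virtually Gorenstein Artin algebra satisfies ${}^{\perp_\infty}\Lambda=\GP$ and is weakly Gorenstein. Both properties make sense for every Noetherian ring, which leads to the following question.

\begin{que}\label{que}
Is every virtually Gorenstein Noetherian ring weakly Gorenstein?
\end{que}

Li's proof rests on Beligiannis' theory of virtually Gorenstein Artin algebras \cite{Bel}, and on the fact that finitely many simple modules control injective dimension. In positive Krull dimension, Dey, Liu and Lu \cite{DLL} characterize weak Gorensteinness for maximal Cohen--Macaulay algebras over a Cohen--Macaulay ring with a canonical module. Kimura, Mifune, Otake and Takahashi \cite{KMOT} study commutative rings with $\GP=\Proj(\Lambda)$ and compare this condition with weak Gorensteinness. Our main result answers Question \ref{que} for all Noether algebras, and so for all commutative Noetherian rings.

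\begin{thm}\label{main}
Let $\Lambda$ be a virtually Gorenstein Noether $R$-algebra, and let $\Lambda'$ be either $\Lambda$ or $\Lambda^{\op}$.
\begin{itemize}
\item[$(1)$] $\Inj(\Lambda)^{\perp_\infty}=\GI(\Lambda)$.
\item[$(2)$] A $\Lambda'$-module $M$ is Gorenstein flat if and only if $\Tor_i^{\Lambda'}(M,E)=0$ for all $i\geq1$ and all injective left $\Lambda'$-modules $E$.
\item[$(3)$] ${}^{\perp_\infty}\Flat(\Lambda')=\GP(\Lambda')$. If $R$ has finite Krull dimension, this class also equals ${}^{\perp_\infty}\Proj(\Lambda')$.
\end{itemize}
In particular, $\Lambda$ is weakly Gorenstein.
\end{thm}

Over an Artin algebra the flat modules are the summands of products of copies of $\Lambda$, so (3) contains Li's theorem. In positive dimension one cannot test arbitrary modules against $\Lambda$ alone: for $\Lambda=k[[t]]$, the module $k((t))$ lies in ${}^{\perp_\infty}\Lambda$ but not in $\GP$.

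The next result strengthens the conclusion of Li's theorem even for Artin algebras.

\begin{thm}\label{finite}
Let $\Lambda$ be a virtually Gorenstein Noether algebra over a semilocal ring $R$. There is an integer $n$ such that every finitely generated module $M$ with
$$\Ext^i_\Lambda(M,\Lambda)=0\quad\text{for }1\leq i\leq n$$
is Gorenstein projective. If $R$ is Artinian, this holds for all modules $M$.
\end{thm}

For arbitrary Noetherian rings the answer to Question \ref{que} is negative.

\begin{thm}\label{counter}
For every field $k$ there is a $k$-algebra $\Lambda$ which is a left and right Noetherian domain of Krull dimension one and has the following properties.
\begin{itemize}
\item[$(1)$] On both sides, all Gorenstein projective modules are projective and all Gorenstein injective modules are injective. Hence $\Lambda$ and $\Lambda^{\op}$ are virtually Gorenstein.
\item[$(2)$] Some simple module $S$ satisfies $\Ext^i_\Lambda(S,\Lambda)=0$ for all $i\geq0$. Hence $\Lambda$ is not right weakly Gorenstein.
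\end{itemize}
\end{thm}

Li deduces the Strong Nakayama Conjecture, and several of its consequences, for virtually Gorenstein Artin algebras. The strongest conjecture discussed in \cite{Li} is the Finitistic Dimension Conjecture, which has since been disproved \cite{OAI}. In Section 5 we transfer this failure to virtually Gorenstein algebras.

We close the introduction with some notation and known facts. We write $X^+=\Hom_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. A module $X$ is flat (injective) exactly when $X^+$ is injective (flat). For finitely generated $C$ there is a natural isomorphism
\begin{equation}\label{bidual}
\Hom_\Lambda(C,X^{++})\cong\Hom_\Lambda(C,X)^{++},
\end{equation}
compatible with the evaluation maps. For a bounded complex $C$, the group $\Ext^n_\Lambda(C,N)$ consists of the morphisms $C\to N[n]$ in the derived category $\mathbf D(\Lambda)$. \emph{Eklof's lemma} \cite[Lemma 6.2]{GT}, applied to a cosyzygy of $N$, says that for $n\geq1$ the modules $X$ with $\Ext^n_\Lambda(X,N)=0$ are closed under transfinite extensions.

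A class of modules is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences. Both $\GP^\perp$ and ${}^\perp\GI$ are thick and contain all projective and all injective modules. Finally, $\PGF$ is the class of cycles of those exact complexes of projective modules which remain exact on tensoring with any injective left module.

\begin{prop}\label{facts}
The following statements hold.
\begin{itemize}
\item[$(1)$] $({}^\perp\GI,\GI)$ is a complete hereditary cotorsion pair {\rm\cite[Theorem 5.6]{SS}}, and ${}^\perp\GI$ is closed under direct limits {\rm\cite[Proposition 3.1]{Gil}}.
\item[$(2)$] $(\PGF,\PGF^\perp)$ is a complete hereditary cotorsion pair and $\Flat(\Lambda)\subseteq\PGF^\perp$. In particular $\PGF\subseteq\GP$ {\rm\cite[Theorems 4.4 and 4.9]{SS}}.
\item[$(3)$] A module $M$ is Gorenstein flat if and only if there is an exact sequence $0\to M\to F\to G\to0$ with $F$ flat and $G\in\PGF$ {\rm\cite[Theorem 4.11]{SS}}.
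\item[$(4)$] A module $M$ is Gorenstein flat if and only if $M^+$ is Gorenstein injective {\rm\cite[Theorem 3.6]{Holm}}.
\end{itemize}
\end{prop}

\section{A characterization of injective modules over Noether algebras}

In this section $\Lambda$ is an arbitrary Noether $R$-algebra. Put
$$\V(\Lambda)=\{V\mid \Tor_1^\Lambda(V,G)=0\text{ for every Gorenstein flat left module }G\}.$$
By Proposition \ref{facts}(4), ${}^\perp\GI\subseteq\V(\Lambda)$. We use this class to give a test for injectivity.

\begin{nota}\label{nota}
For a prime ideal $\p$ of $R$, let $E(\p)=\Hom_R(\Lambda,E_R(R/\p))$, where $E_R$ denotes the injective envelope over $R$. This is an injective $\Lambda$-module and an Artinian $R_\p$-module. Every injective $\Lambda$-module $I$ embeds in $\Hom_R(\Lambda,E_R(I))$, so it is a summand of a direct sum of modules $E(\p)$.

Let $S(\p)$ be the direct sum of the finitely many simple $\Lambda_\p$-modules. It is killed by $\p$.

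Given $\p$, choose generators $x_1,\dots,x_r$ of it, and let $K=\bigotimes_i(R\xrightarrow{x_i}R)$ be the Koszul complex, placed in cohomological degrees $0,\dots,r$. For a module $X$ we put $K(X)=K\otimes_RX$. The cohomology of $K(X)$ is killed by $\p$, and projection to degree zero is a chain map $K(X)\to X$.
\end{nota}

\begin{lem}\label{descend}
Let $m\geq1$. If $\Ext^{m+1}_\Lambda(S(\p),N)=0$ and $\Ext^m_\Lambda(E(\p),N)=0$, then $\Ext^m_\Lambda(S(\p),N)=0$.
\end{lem}

\begin{proof}
Embed $S(\p)$ in a finite power $E$ of $E(\p)$. The quotient $E/S(\p)$ is a transfinite extension of simple $\Lambda_\p$-modules, so $\Ext^{m+1}_\Lambda(E/S(\p),N)=0$ by Eklof's lemma. The long exact sequence gives the claim.
\end{proof}

The next lemma takes the place of the finite filtrations used in \cite[Lemma 3.2]{Li}. Studying total acyclicity through compact objects in homotopy categories is an idea of Iyengar and Krause \cite{IK}; see also \cite{BK}. Here the complexes $K(E(\p))$ substitute for a dualizing complex.

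\begin{lem}\label{factor}
Let $V\in\V(\Lambda)$ and let $\p$ be a prime ideal of $R$. Every morphism $S(\p)\to K(V_\p)$ in $\mathbf D(\Lambda_\p)$ factors through an object of the thick subcategory generated by $K(\Lambda_\p)$ and $K(E(\p))$.
\end{lem}

\begin{proof}
Let $\mathbf K$ be the homotopy category of complexes of injective $\Lambda_\p$-modules, and write $\mathbf iC$ for an injective resolution of a bounded complex $C$. By \cite[Lemma 2.1 and Proposition 2.3]{Kr}, we have $\Hom_{\mathbf K}(\mathbf iC,Z)\cong H^0\Hom_{\Lambda_\p}(C,Z)$ for all $Z\in\mathbf K$. Moreover $\mathbf K$ is compactly generated, and its compact objects are, up to isomorphism, the $\mathbf iC$ with $C$ a bounded complex of finitely generated modules.

The cohomology of $K(E(\p))$ is Artinian over $R_\p$ and killed by $\p$, so it has finite length. Thus $\mathbf iK(\Lambda_\p)$ and $K(E(\p))$ are compact. Let $\mathbf L$ be the localizing subcategory that they generate, and let $\mathbf L^\perp$ consist of the objects receiving no nonzero morphism from $\mathbf L$. Note that $K(E(\q)_\p)$ is exact for $\q\neq\p$. Indeed, if $\q\not\subseteq\p$ then $E(\q)_\p=0$, and if $\q\subsetneq\p$ then some $x_i$ acts bijectively on $E(\q)$.

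We claim that $Y=\mathbf iK(V_\p)$ belongs to $\mathbf L$. Bousfield localization \cite[Section 1]{Nee92} gives a triangle
$$Y'\longrightarrow Y\longrightarrow Z\longrightarrow Y'[1]$$
with $Y'\in\mathbf L$ and $Z\in\mathbf L^\perp$. The complex $Z^{++}$ also lies in $\mathbf K$. By \eqref{bidual}, $\Hom_{\mathbf K}(C,Z^{++})\cong\Hom_{\mathbf K}(C,Z)^{++}$ for every compact $C$. Hence $Z^{++}\in\mathbf L^\perp$, and the evaluation map $\eta:Z\to Z^{++}$ induces an injection on $\Hom_{\mathbf K}(C,-)$ for every compact $C$.

Now $F=K\otimes_RZ^+$ is a complex of flat left $\Lambda$-modules, and for every $\Lambda$-module $X$ we have
\begin{equation}\label{adj}
(X\otimes_\Lambda F)^+\cong\Hom_{\Lambda_\p}(K(X_\p),Z^{++}).
\end{equation}
If $X=\Lambda$ or $X=E(\q)$ for a prime $\q$, then $\mathbf iK(X_\p)\in\mathbf L$, so the right side of \eqref{adj} is exact. Therefore $F$ is exact and stays exact on tensoring with any injective module. Its cycles are thus Gorenstein flat, and so $V\otimes_\Lambda F$ is exact. By \eqref{adj}, $\Hom_{\mathbf K}(Y,Z^{++})=0$. Since also $\Hom_{\mathbf K}(Y'[1],Z^{++})=0$, the triangle shows that $\eta=0$ in $\mathbf K$. Hence $\Hom_{\mathbf K}(C,Z)=0$ for all compact $C$. So $Z=0$, and the claim follows.

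A morphism from a compact object into the localizing subcategory generated by a set of compact objects factors through the thick subcategory generated by that set \cite[Section 2]{Nee92}. Apply this to $\mathbf iS(\p)\to Y$ and pass to $\mathbf D(\Lambda_\p)$.
\end{proof}

\begin{thm}\label{test}
A module $N$ over a Noether algebra $\Lambda$ is injective if and only if it satisfies the following two conditions.
\begin{itemize}
\item[{\rm(a)}] $N\in\Inj(\Lambda)^{\perp_\infty}$.
\item[{\rm(b)}] Every module $X$ admits a homomorphism $f:X\to V$ with $V\in\V(\Lambda)$ such that $\Ext^n_\Lambda(f,N)$ is surjective for all $n\geq1$.
\end{itemize}
\end{thm}

\begin{proof}
An injective module satisfies both conditions, with $V=0$. Conversely, suppose that $N$ satisfies them and is not injective. Put $\N={}^{\perp_\infty}N$. By Baer's criterion, some finitely generated module is not in $\N$. Choose an ideal $\p$ of $R$ which is maximal among those that kill a finitely generated module $X\notin\N$.

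The ideal $\p$ is prime. It is clearly proper. If $ab\in\p$ and $a,b\notin\p$, then $Xa$ and $X/Xa$ are killed by ideals larger than $\p$, so they lie in $\N$, and then so does $X$.

Let $U$ be any module with $U\p=0$ and $U_\p=0$. It is a transfinite extension of cyclic modules, each killed by an ideal larger than $\p$. So $U\in\N$. In particular, for any module $H$ killed by $\p$, the kernel and cokernel of $H\to H_\p$ lie in $\N$. We draw two conclusions.

First, $X_\p\notin\N$, because $\N$ is closed under extensions and kernels of epimorphisms. As $X_\p$ has finite length over $\Lambda_\p$, we get $S(\p)\notin\N$.

Second, for every module $V$ the cone of $\lambda:K(V)\to K(V_\p)$ is a bounded complex with cohomology in $\N$. Hence
\begin{equation}\label{loc}
\Ext^n_\Lambda(\lambda,N)\text{ is bijective for }n\gg0.
\end{equation}

Take $f:S(\p)\to V$ as in (b). Since $\p$ kills $S(\p)$, the map $f$ lifts along $K(V)\to V$ to a chain map $g:S(\p)\to K(V)$. By Lemma \ref{factor}, $\lambda g$ factors in $\mathbf D(\Lambda)$ through an object $T$ of the thick subcategory generated by $K(\Lambda_\p)$ and $K(E(\p))$. For $n\gg0$ the functor $\Ext^n_\Lambda(-,N)$ vanishes on $K(E(\p))$ by (a), and on $K(\Lambda_\p)$ by \eqref{loc} applied to $\Lambda$. Thus $\Ext^n_\Lambda(T,N)=0$, and so $\Ext^n_\Lambda(\lambda g,N)=0$, for $n\gg0$. By \eqref{loc}, the maps $\Ext^n_\Lambda(g,N)$ and $\Ext^n_\Lambda(f,N)$ also vanish for $n\gg0$.

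The latter map is surjective, so $\Ext^n_\Lambda(S(\p),N)=0$ for $n\gg0$. Descending induction with Lemma \ref{descend} now gives $S(\p)\in\N$, a contradiction.
\end{proof}

\section{Virtually Gorenstein Noether algebras are weakly Gorenstein}

For a virtually Gorenstein ring we put $\W=\GP^\perp={}^\perp\GI$.

\begin{lem}\label{W}
Let $\Lambda$ be virtually Gorenstein. Then $\GP=\PGF$, and $W^{++}\in\W$ for every $W\in\W$.
\end{lem}

\begin{proof}
The class $\W$ is closed under products, summands and direct limits, so it contains the flat modules. If $P$ is a complex as in the definition of $\GP$ and $E$ is an injective left module, then $(P\otimes_\Lambda E)^+\cong\Hom_\Lambda(P,E^+)$ is therefore exact. Hence $\GP=\PGF$.

The second assertion is a standard consequence of these closure properties; we recall the argument. The assignment $\rho(X)=W^{\Hom_\Lambda(X,W)}$ is a covariant functor, with a natural map $j_X:X\to\rho(X)$. Write $W^{++}=\varinjlim U_i$ with each $U_i$ finitely generated. It suffices to show that the induced map $j:W^{++}\to\varinjlim\rho(U_i)$ is a pure monomorphism, since its target lies in $\W$ and $W^{++}$ is pure-injective.

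Let $a:C\to C'$ be a map of finitely generated modules, and let $u:C\to W^{++}$ be such that $ju$ factors through $a$. For some $i$, the map $u$ lifts to a map $u_i:C\to U_i$ such that $j_{U_i}u_i$ factors through $a$. So the image of $\Hom_\Lambda(u_i,W)$ is contained in that of $\Hom_\Lambda(a,W)$. By \eqref{bidual} the same holds with $W^{++}$ in place of $W$. Thus $u$ factors through $a$, which proves purity.
\end{proof}

The next lemma supplies condition (b) of Theorem \ref{test} on both sides.

\begin{lem}\label{approx}
Let $\Lambda$ be virtually Gorenstein.
\begin{itemize}
\item[$(1)$] Every right module $X$ has a map $f:X\to V$ with $V\in\V(\Lambda)$ such that $\Ext^n_\Lambda(f,W)$ is surjective for all $W\in\W$ and $n\geq1$.
\item[$(2)$] Every left module $X$ has a map $f:X\to V$ with $V\in\V(\Lambda^{\op})$ such that $\Ext^n_{\Lambda^{\op}}(f,W^+)$ is surjective for all $W\in\W$ and $n\geq1$.
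\end{itemize}
\end{lem}

\begin{proof}
(1) By Lemma \ref{W} and Proposition \ref{facts}(2), there is an exact sequence $0\to X\xrightarrow{f}V\to G\to0$ with $V\in\W\subseteq\V(\Lambda)$ and $G\in\GP$. Now use $\Ext^{n+1}_\Lambda(G,W)=0$.

(2) Take an exact sequence $0\to I\to U\xrightarrow{g}X^+\to0$ with $I\in\GI$ and $U\in\W$. Let $V=U^+$, and let $f:X\to U^+$ be adjoint to $g$.

A Gorenstein flat right module $H$ fits into an exact sequence $0\to H\to F\to G\to0$ with $F$ flat and $G\in\PGF$. The module $U^{++}$ is pure-injective and lies in $\W$, so $\Ext^1_\Lambda(F,U^{++})=0=\Ext^2_\Lambda(G,U^{++})$. Hence $\Tor_1^\Lambda(H,V)^+\cong\Ext^1_\Lambda(H,U^{++})=0$. This shows that $V\in\V(\Lambda^{\op})$.

By adjunction, $\Ext^n_{\Lambda^{\op}}(f,W^+)$ is identified with $\Ext^n_\Lambda(W,f^+)$. The map $g$ is the composite $U\to U^{++}\xrightarrow{f^+}X^+$, and $\Ext^n_\Lambda(W,g)$ is surjective because $\Ext^{n+1}_\Lambda(W,I)=0$. So $\Ext^n_\Lambda(W,f^+)$ is surjective.
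\end{proof}

We also need a fact which is surely known. We derive it from its commutative case, by which flat modules over a commutative Noetherian ring of dimension $d$ have projective dimension at most $d$ \cite[II, 3.2.7]{RG}.

\begin{lem}\label{flat}
For each $d\geq0$ there is an integer $b_d$ such that $\pd_\Lambda F\leq b_d$ whenever $F$ is a flat module over a Noether $R$-algebra $\Lambda$ with $\dim R\leq d$.
\end{lem}

\begin{proof}
Take $b_0=0$. For $d>0$ put $c=b_{d-1}+1$ and $b_d=c+d$. If an ideal $\mathfrak a$ of $R$ kills $N$, then $\Ext^n_\Lambda(F,N)\cong\Ext^n_{\Lambda/\mathfrak a\Lambda}(F/F\mathfrak a,N)$. Every module has a finite filtration whose factors are killed by minimal primes. So we may assume that $R$ is a domain, with fraction field $Q$.

Let $N$ be a module and $C=\RHom_\Lambda(F,N)$. For $0\neq x\in R$, the induction hypothesis applied to the kernel and cokernel of $x$ on $N$ shows that $x$ is bijective on $H^n(C)$ for $n>c$. Hence $\RHom_R(Q,\tau^{>c}C)\cong\tau^{>c}C$, and we get a triangle
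$$\RHom_R(Q,\tau^{\leq c}C)\longrightarrow\RHom_\Lambda(F\otimes_RQ,N)\longrightarrow\tau^{>c}C\longrightarrow.$$
We have $\pd_RQ\leq d$. The module $F\otimes_RQ$ is projective over the Artin algebra $\Lambda\otimes_RQ$, so $\pd_\Lambda(F\otimes_RQ)\leq d$ as well. The triangle gives $H^n(C)=0$ for $n>c+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The inclusion $\GI\subseteq\Inj(\Lambda)^{\perp_\infty}$ follows from the definition. Let $N\in\Inj(\Lambda)^{\perp_\infty}$. As in \cite[Lemma 3.4]{Li}, take an exact sequence $0\to I\to W\to N\to0$ with $I\in\GI$ and $W\in\W$. Then $W\in\Inj(\Lambda)^{\perp_\infty}$, so $W$ is injective by Lemma \ref{approx}(1) and Theorem \ref{test}. Since $\GI$ is closed under cokernels of monomorphisms, $N\in\GI$.

(2) Gorenstein flat modules satisfy the vanishing condition by definition. Conversely, let $M$ satisfy it. If $M$ is a left $\Lambda$-module, then $M^+\in\Inj(\Lambda)^{\perp_\infty}=\GI$, and Proposition \ref{facts}(4) applies. If $M$ is a right $\Lambda$-module, take an exact sequence
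\begin{equation}\label{MWG}
0\longrightarrow M\longrightarrow W\longrightarrow G\longrightarrow0,\qquad W\in\W,\quad G\in\PGF.
\end{equation}
For every injective left module $E$ and every $i\geq1$ it gives
\begin{equation}\label{ET}
\Ext^i_{\Lambda^{\op}}(E,W^+)\cong\Tor_i^\Lambda(W,E)^+\cong\Tor_i^\Lambda(M,E)^+.
\end{equation}
These groups vanish. So $W^+$ is injective, by Lemma \ref{approx}(2) and Theorem \ref{test} for $\Lambda^{\op}$. Thus $W$ is flat, and $M$ is Gorenstein flat by Proposition \ref{facts}(3).

(3) Let $M\in{}^{\perp_\infty}\Flat(\Lambda')$. Character modules of injective modules are flat, so $M$ is Gorenstein flat by (2). Choose an exact sequence $0\to M\to F\to G\to0$ with $F$ flat and $G\in\PGF(\Lambda')$. Then $F\in{}^\perp\Flat(\Lambda')$. A syzygy of $F$ is flat, and it follows that $F$ is projective. Hence $M\in\PGF(\Lambda')$. With Proposition \ref{facts}(2), this proves
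$${}^{\perp_\infty}\Flat(\Lambda')=\PGF(\Lambda')\subseteq\GP(\Lambda')\subseteq{}^{\perp_\infty}\Proj(\Lambda').$$
If $\dim R<\infty$, the two outer classes agree by Lemma \ref{flat}. In general, the first inclusion is an equality for $\Lambda'=\Lambda$ by Lemma \ref{W}. For $\Lambda'=\Lambda^{\op}$ it is an equality by the theorem of Hua, Li and Zhang \cite{HLZ} that $\PGF=\GP$ over every Noether algebra. This is our only use of that theorem.

Finally, if $M$ is finitely generated, then $\Ext^i(M,-)$ commutes with direct limits. So $M\in{}^{\perp_\infty}\Lambda'$ implies $M\in{}^{\perp_\infty}\Flat(\Lambda')\subseteq\GP(\Lambda')$. Thus $\Lambda$ is weakly Gorenstein.
\end{proof}

We write $\Gpd$ and $\Gid$ for the Gorenstein projective and Gorenstein injective dimensions, and set $\inf\emptyset=\infty$. For Artin algebras the following statements are in \cite[Section 3]{Li}, and (4) goes back to \cite{Bel}.

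\begin{cor}\label{cor}
Let $\Lambda$ be a virtually Gorenstein Noether algebra and let $M$ be a module.
\begin{itemize}
\item[$(1)$] $\Gpd M=\inf\{n\geq0\mid\Ext^i_\Lambda(M,F)=0\text{ for all }i>n\text{ and all flat }F\}$. If $M$ is finitely generated, it suffices to take $F=\Lambda$.
\item[$(2)$] $\Gid M=\inf\{n\geq0\mid\Ext^i_\Lambda(E,M)=0\text{ for all }i>n\text{ and all injective }E\}$.
\item[$(3)$] If $M$ is finitely generated and $\Ext^i_\Lambda(M,\Lambda)=0$ for all $i\geq0$, then $M=0$.
\item[$(4)$] $\id_\Lambda\Lambda=\id_{\Lambda^{\op}}\Lambda$.
\end{itemize}
Statements $(1)$ and $(3)$ also hold for left modules.
\end{cor}

\begin{proof}
For (1) and (2), apply Theorem \ref{main} to the syzygies and cosyzygies of $M$. In (3), $M$ is Gorenstein projective, so it embeds in a free module; as $\Hom_\Lambda(M,\Lambda)=0$, it is zero.

For (4), suppose that $\id_\Lambda\Lambda=d<\infty$. Then all flat right modules have injective dimension at most $d$. By (1), the injective module $E=({}_\Lambda\Lambda)^+$ has $\Gpd E\leq d$. For injective modules $\Gpd$ and $\pd$ agree \cite[Theorem 2.2]{Holm2}, so $\id_{\Lambda^{\op}}\Lambda\leq\pd E\leq d$. The other inequality is proved in the same way.
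\end{proof}

We turn to the finite test. The argument with local cohomology below follows the rigidity theorem of Christensen, Iyengar and Marley \cite{CIM} for commutative rings.

\begin{proof}[Proof of Theorem \ref{finite}]
Fix a maximal ideal $\m=(x_1,\dots,x_r)$ of $R$. We use Notation \ref{nota} for left modules, and write $S=S(\m)$ and $E=E(\m)$. Choose $f:S\to V$ as in Lemma \ref{approx}(2). Since $\m$ is maximal, $K(X)\to K(X_\m)$ is a quasi-isomorphism for every module $X$. As $f$ lifts to $K(V)$, Lemma \ref{factor} shows that $f$ factors in $\mathbf D(\Lambda^{\op})$ through an object $T$ of the thick subcategory generated by $\Lambda$ and $E$. Choose $c=c(\m)\geq r$ such that $T$ is built, by extensions and summands, from the objects $\Lambda[l]$ and $E[l]$ with $|l|\leq c$.

We claim that if a module $M$ satisfies $\Tor_i^\Lambda(M,E)=0$ for $1\leq i\leq2c+1$, then it does so for all $i\geq1$. Take the sequence \eqref{MWG} and put $N=W^+$. In the rest of the proof of the claim, Ext is taken over $\Lambda^{\op}$. By \eqref{ET}, $\Ext^i(E,N)=0$ for $1\leq i\leq2c+1$. Hence $\Ext^{c+1}(T,N)=0$. Since $\Ext^{c+1}(f,N)$ is surjective, $\Ext^{c+1}(S,N)=0$.

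Let $I$ be a minimal injective resolution of $N$, and let $J\subseteq I$ be the subcomplex of elements killed by a power of $\m$. The differentials of $I$ vanish on socles, and $S$ is semisimple over $\Lambda$. So $\Ext^i(S,N)\cong\Hom(S,J^i)$, and this group is zero exactly when $J^i=0$. Thus $J^{c+1}=0$.

On each $E(\q)$, either all the $x_j$ act locally nilpotently or one of them acts bijectively. Therefore $J$ is quasi-isomorphic to the extended \v Cech complex of $N$ with respect to $x_1,\dots,x_r$, and $H^i(J)=0$ for $i>r$. If $J^i=0$ and $i\geq r$, then $J^{i+1}\to J^{i+2}$ is injective and kills the essential socle of $J^{i+1}$, so $J^{i+1}=0$. We conclude that $\Ext^i(S,N)=0$ for all $i>c$. By Lemma \ref{descend} this holds for all $i\geq1$. Eklof's lemma gives $\Ext^i(E,N)=0$ for all $i\geq1$, and \eqref{ET} proves the claim.

Let $n$ be the largest of the finitely many numbers $2c(\m)+1$. If $M$ is finitely generated, then
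$$\Tor_i^\Lambda(M,E(\m))\cong\Hom_R(\Ext^i_\Lambda(M,\Lambda),E_R(R/\m)).$$
If $R$ is Artinian and $M$ is arbitrary, then $\Ext^i_\Lambda(M,\Lambda)$ is the Matlis dual of $\bigoplus_\m\Tor_i^\Lambda(M,E(\m))$. In both cases $\Ext^i_\Lambda(M,\Lambda)=0$ if and only if $\Tor_i^\Lambda(M,E(\m))=0$ for all $\m$. By the claim, vanishing for $1\leq i\leq n$ forces $M\in{}^{\perp_\infty}\Lambda$. In both cases this gives $M\in{}^{\perp_\infty}\Flat(\Lambda)$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Some hypothesis on $R$ is needed in Theorem \ref{finite}. If $\Lambda=R$ is a regular ring of infinite Krull dimension, the modules $R/\m$ show that no integer $n$ works.
\end{rem}

\section{Virtually Gorenstein Noetherian rings need not be weakly Gorenstein}

We begin with a sufficient condition for virtual Gorensteinness. On each side, let $\mathscr T$ be the smallest thick class containing all projective and all injective modules.

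\begin{lem}\label{crit}
Suppose that $\Lambda/\mathfrak a$ has finite length for every nonzero left or right ideal $\mathfrak a$. Suppose also that every simple left or right module $S$ belongs to $\mathscr T$, and that $\Lambda/\operatorname{ann}S$ is Artinian. Then, on both sides, Gorenstein projective modules are projective and Gorenstein injective modules are injective.
\end{lem}

\begin{proof}
We have $\mathscr T\subseteq\GP^\perp\cap{}^\perp\GI$. All cyclic modules lie in $\mathscr T$, so Gorenstein injective modules are injective by Baer's criterion.

The exact functors $X\mapsto X^{(\kappa)}$ preserve projective and injective modules, and hence preserve $\mathscr T$. If $S$ is a simple left module, then $S^+$ is a module over the simple Artinian ring $\Lambda/\operatorname{ann}S$. So it is a direct sum of copies of one simple module, and $S^+\in\mathscr T$. For $G\in\GP$ we get $\Tor_1^\Lambda(G,S)^+\cong\Ext^1_\Lambda(G,S^+)=0$. Hence $\Tor_1^\Lambda(G,-)$ vanishes on cyclic modules, and $G$ is flat. An exact complex of projective modules with flat cycles is contractible \cite[Remark 2.15 and Theorem 8.6]{Nee08}. Thus $\GP=\Proj(\Lambda)$. The same argument works for left modules.
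\end{proof}

Our ring will be the intersection of a dense division subring of a topological ring with an open subring. Intersecting a field with a complete ring is a classical source of commutative examples, going back to Akizuki and Nagata; see \cite{HRW}. The ambient ring is a twisted ring of dual numbers. Shaul \cite{Sh} used rings of that form, over a different base, to show that Gorenstein symmetry fails for Noetherian rings.

Let $k\langle Y\rangle$ be the free algebra on $Y=\{y_1,y_2,\dots\}$. An $n\times n$ matrix is \emph{full} if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. By a theorem of Cohn \cite[Section 7.5]{Cohn}, the ring $\Delta$ obtained from $k\langle Y\rangle$ by universally inverting all full matrices is a division ring. It contains $k\langle Y\rangle$ and is generated by it as a division ring.

\begin{nota}
Let $O=\Delta[[t]]$ and $L=\Delta((t))$, with $t$ central and with the $t$-adic topology. Let $\mathbb A$ be the ring of sequences $a=(a_i)_{i\geq0}$ in $L$ such that $a_i\in O$ for almost all $i$. We embed $O$ diagonally in $\mathbb A$, and write $e_i$ for the $i$th coordinate idempotent. Define $\sigma:\mathbb A\to\mathbb A$ by $\sigma(a)_i=a_{i+1}$, and put
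$$B=\mathbb A\oplus\mathbb A\eps,\qquad(a+b\eps)(a'+b'\eps)=aa'+(ab'+b\sigma(a'))\eps.$$
Thus $\eps e_0=0$ and $\eps e_{i+1}=e_i\eps$. Let $\phi_i:B\to L$ be the ring homomorphism $a+b\eps\mapsto a_i$. Let $A\subseteq B$ be the subring of elements with all $a_i,b_i\in O$. For $n\geq1$ the set
$$I_n=\{a+b\eps\in A\mid a_i\in t^nO\text{ for }i\leq n,\ \ b_i\in t^nO\text{ for }i<n\}$$
is an ideal of $A$, and $A/I_n$ is finite dimensional over $\Delta$ on both sides.
\end{nota}

Given $x\in B$, choose $l\geq0$ such that all coordinates of $x$ lie in $t^{-l}O$ and those of index at least $l$ lie in $O$. Then $xI_m+I_mx\subseteq I_n$ for $m>n+l$. So $B$ is a topological ring with the $I_n$ as a basis of neighbourhoods of zero. The subring $A$ is open, the maps $\phi_i$ are continuous, and the elements with finitely many nonzero coordinates are dense.

\begin{prop}\label{dense}
The $k$-algebra $B$ has a dense subalgebra $Q$ which is a division ring.
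\end{prop}

\begin{proof}
Let $u_1,u_2,\dots$ be a list of the elements $e_i$, $te_i$, $e_i\eps$ $(i\geq0)$ in which each occurs infinitely often. Let $z_j\in\mathbb A$ have $i$th coordinate $t^jy_j$ for $i\leq j$ and $y_j$ for $i>j$. Then $z_j\in I_j$. Define a $k$-algebra homomorphism $\psi:k\langle Y\rangle\to B$ by $\psi(y_j)=u_j+z_j$. We have
\begin{equation}\label{sub}
\phi_i\psi(y_j)=\alpha_{ij}+\beta_{ij}y_j,\qquad\alpha_{ij}\in\{0,1,t\},\quad\beta_{ij}\in\{1,t^j\}.
\end{equation}
For fixed $j$, this equals $y_j$ for almost all $i$.

Let $H$ be a full matrix over $k\langle Y\rangle$. The matrix $H_i=\phi_i\psi(H)$ has entries in $\Delta[t]$. Its value at $t=1$ is the image of $H$ under the automorphism $y_j\mapsto y_j+\alpha_{ij}(1)$ of $k\langle Y\rangle$. This value is full, and so invertible over $\Delta$. It follows that $H_iv\neq0$ for every nonzero column $v$ over $\Delta[t]$, since after division by a power of $t-1$ we may assume $v(1)\neq0$. As $\Delta[t]$ is an Ore domain, $H_i$ is invertible over its division ring of fractions, and hence over $L$.

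For almost all $i$ we have $H_i=H$, which is invertible over $\Delta\subseteq O$. So $\psi(H)$ is invertible modulo the square-zero ideal $\mathbb A\eps$, and therefore over $B$. Thus $\psi$ extends to $\Delta$. Its image $Q$ is a division ring.

Since $z_j\to0$, the closure $\overline Q$ is a subring containing all $e_i$, $te_i$ and $e_i\eps$. The closure of $\phi_i(Q)$ in $L$ is a division ring, because inversion is continuous in $L$. It contains $k$ and $t=\phi_i(te_i)$, and then every $y_j$ by \eqref{sub}. So it contains $\Delta[t,t^{-1}]$, and it equals $L$. Now $\phi_i(Q)e_i=e_iQe_i\subseteq\overline Q$, and the map $L\to B$, $c\mapsto ce_i$, is continuous. Hence $\overline Q$ contains $Le_i$ and $Le_i\eps$ for all $i$. So $\overline Q=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Lambda=Q\cap A$. This is a domain, and it is dense in the open subring $A$. So $\Lambda/(\Lambda\cap I_n)\cong A/I_n$. As $A/I_n$ is not a domain, $\Lambda\cap I_n\neq0$ and $\Lambda$ is not a division ring.

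\smallskip
\emph{Step 1: $\Lambda$ is Noetherian.} Let $0\neq x\in\Lambda$. Then $x$ is a unit of $B$, so $xA$ is open and contains some $I_n$. Moreover $\Lambda\cap xA=x(Q\cap A)=x\Lambda$. Hence $x\Lambda\supseteq\Lambda\cap I_n$, and $\Lambda/x\Lambda$ is a quotient of $A/I_n$. So it has finite length. The same holds on the left. Thus $\Lambda/\mathfrak a$ has finite length for every nonzero one-sided ideal $\mathfrak a$, and $\Lambda$ is Noetherian of Krull dimension one on both sides.

In particular, every simple module is a module over some $A/I_n$. In that ring $t$ and $\eps$ generate a nilpotent ideal with quotient $\Delta^{n+1}$. So the simple right modules $S_i$ and the simple left modules $S_i'$ $(i\geq0)$ are given by the surjections $\Lambda\to O/tO=\Delta$ induced by the $\phi_i$.

\smallskip
\emph{Step 2: torsion modules.} By Step 1, the torsion right $\Lambda$-modules are the same as the right $A$-modules in which every element is killed by some $I_n$. Since $1-(e_0+\dots+e_n)\in I_n$, such a module $X$ is the direct sum of the $O$-modules $X^i=Xe_i$. Multiplication by $\eps$ makes it a complex
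$$0\longrightarrow X^0\xrightarrow{\ d\ }X^1\xrightarrow{\ d\ }X^2\longrightarrow\cdots$$
of torsion right $O$-modules. Conversely, such a complex becomes an $A$-module by the rule $x(a+b\eps)=xa_i+d(xb_i)$ for $x\in X^i$. In this way we identify the category of torsion $\Lambda$-modules with the category of these complexes.

The $O$-module $U=L/O$ is injective. Let $U_i$ be the complex with $U$ in degree $i$, and let $E_i$ be the complex $U\xrightarrow{1}U$ in degrees $i$ and $i+1$. For a torsion module $X$ we have
\begin{equation}\label{disk}
\Hom_\Lambda(X,U_0)\cong\Hom_O(X^0,U),\qquad\Hom_\Lambda(X,E_i)\cong\Hom_O(X^{i+1},U).
\end{equation}
So $U_0$ and all $E_i$ are injective among torsion modules. They are in fact injective $\Lambda$-modules. Indeed, a map from a nonzero right ideal $\mathfrak a$ to one of them has a nonzero kernel $\mathfrak b$, and it extends along the inclusion of torsion modules $\mathfrak a/\mathfrak b\subseteq\Lambda/\mathfrak b$.

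\smallskip
\emph{Step 3: proof of} (1). There are exact sequences
$$0\to U_{i+1}\to E_i\to U_i\to0\qquad\text{and}\qquad0\to S_i\to U_i\xrightarrow{t}U_i\to0.$$
Since $U_0$ is injective, they give $\id_\Lambda S_i\leq i+1$. Hence $S_i^+$ has finite flat dimension. It is a nonzero direct sum of copies of $S_i'$, so the finitely generated module $S_i'$ has finite projective dimension. Now Lemma \ref{crit} gives (1).

\smallskip
\emph{Step 4: proof of} (2). The $\Lambda$-module $Q$ is a vector space over the division ring of fractions of the Ore domain $\Lambda$. So it is torsion-free and injective. By density, $Q+A=B$, whence
$$Q/\Lambda\cong B/A\cong\bigoplus_{i\geq0}E_i.$$
Here $E_i$ is the image of $Le_i\oplus Le_i\eps$. We obtain an injective resolution
$$0\longrightarrow\Lambda\longrightarrow Q\longrightarrow\bigoplus_{i\geq0}E_i\longrightarrow0.$$
The module $S_0$ is torsion and concentrated in degree zero. So $\Hom_\Lambda(S_0,Q)=0$, and $\Hom_\Lambda(S_0,E_i)=0$ for all $i$ by \eqref{disk}. Therefore $\Ext^n_\Lambda(S_0,\Lambda)=0$ for all $n\geq0$. The module $S_0$ is not Gorenstein projective, since it does not embed in a free module.
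\end{proof}

\begin{rem}
The ring $\Lambda\times\Lambda^{\op}$ is Noetherian and virtually Gorenstein on both sides, and it is weakly Gorenstein on neither side.
\end{rem}

\section{Virtually Gorenstein algebras can have infinite finitistic dimension}

Let $\findim A$ be the supremum of the finite projective dimensions of finitely generated right $A$-modules. The following construction attaches simple modules to the socle of an algebra, in the spirit of Cummings \cite{Cum}.

\begin{thm}\label{fd}
Every nonzero finite dimensional algebra $A$ over a field $k$ is a subalgebra and a quotient of a finite dimensional virtually Gorenstein algebra $\Lambda$ with $\GP=\Proj(\Lambda)$ and $\findim\Lambda\geq\findim A$.
\end{thm}

\begin{proof}
Let $J$ be the radical of $A$, and let $T$ be the right module $A/J\oplus A/J$. Let $\Lambda=A\ltimes(A\otimes_kT)$ be the trivial extension of $A$ by the bimodule $A\otimes_kT$. Its radical is $\mathfrak r=J\oplus(A\otimes_kT)$, and $\mathfrak r^2=J^2\oplus(J\otimes_kT)$. Since $\Lambda$ is free as a left $A$-module and $J\subseteq\mathfrak r$, the functor $-\otimes_A\Lambda$ takes minimal projective resolutions to minimal projective resolutions of the same length. This gives the inequality.

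Take an exact sequence $0\to U\to P\to I\to0$ in which $I$ is an indecomposable injective $\Lambda$-module and $P\to I$ is a projective cover. Then $P$ has a summand $e\Lambda$, where $e$ is a nonzero idempotent of $A$. The submodule $e\otimes T$ of $P$ is isomorphic to $T$ and meets $P\mathfrak r^2$ in zero. Its image in $I$ lies in the simple socle of $I$. So the semisimple module $T'=U\cap(e\otimes T)$ contains a copy of every simple $\Lambda$-module.

As $U\mathfrak r\subseteq P\mathfrak r^2$, the map $T'\to U/U\mathfrak r$ is a split monomorphism, and $T'$ is a summand of $U$. Hence every simple right module lies in the thick class generated by the finitely generated projective and injective modules. By $k$-duality the same holds on the left. Lemma \ref{crit} completes the proof.
\end{proof}

By \cite{OAI}, there is a finite dimensional complex algebra of infinite finitistic dimension. Applying Theorem \ref{fd} to it or to its opposite, we obtain the following.

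\begin{cor}
There is a finite dimensional virtually Gorenstein algebra $\Lambda$ with $\findim\Lambda=\infty$.
\end{cor}

We end with a point left open by Theorem \ref{main}(3). It concerns only infinitely generated modules.

\begin{que}
Let $\Lambda$ be a virtually Gorenstein Noether algebra over a ring of infinite Krull dimension. Is ${}^{\perp_\infty}\Proj(\Lambda)=\GP$?
\end{que}

\begin{thebibliography}{99}

\bibitem{Bel} A. Beligiannis, Cohen--Macaulay modules, (co)torsion pairs and virtually Gorenstein algebras, {\it J. Algebra} 288 (2005), 137--211.

\bibitem{BK} A. Beligiannis, H. Krause, Thick subcategories and virtually Gorenstein algebras, {\it Illinois J. Math.} 52 (2008), 551--562.

\bibitem{BR} A. Beligiannis, I. Reiten, Homological and homotopical aspects of torsion theories, {\it Mem. Amer. Math. Soc.} 188 (2007), no. 883.

\bibitem{CIM} L. W. Christensen, S. B. Iyengar, T. Marley, Rigidity of Ext and Tor with coefficients in residue fields of a commutative noetherian ring, {\it Proc. Edinb. Math. Soc.} 62 (2019), 305--321.

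\bibitem{Cohn} P. M. Cohn, {\it Free Ideal Rings and Localization in General Rings}, Cambridge Univ. Press, 2006.

\bibitem{Cum} C. Cummings, Left-right symmetry of finite finitistic dimension, {\it Bull. Lond. Math. Soc.} 56 (2024), 624--633.

\bibitem{DLL} S. Dey, J. Liu, X.-S. Lu, Cotorsion pairs, thick subcategories, and finitely generated Gorenstein projective modules, arXiv:2603.01424.

\bibitem{DLW} Z. Di, L. Liang, J. Wang, Virtually Gorenstein rings and relative homology of complexes, {\it J. Pure Appl. Algebra} 227 (2023).

\bibitem{EJ} E. E. Enochs, O. M. G. Jenda, {\it Relative Homological Algebra}, de Gruyter, Berlin, 2000.

\bibitem{Gil} J. Gillespie, On Ding injective, Ding projective and Ding flat modules and complexes, {\it Rocky Mountain J. Math.} 47 (2017), 2641--2673.

\bibitem{GT} R. G\"obel, J. Trlifaj, {\it Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

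\bibitem{HRW} W. Heinzer, C. Rotthaus, S. Wiegand, {\it Integral Domains Inside Noetherian Power Series Rings: Constructions and Examples}, Amer. Math. Soc., 2021.

\bibitem{Holm} H. Holm, Gorenstein homological dimensions, {\it J. Pure Appl. Algebra} 189 (2004), 167--193.

\bibitem{Holm2} H. Holm, Rings with finite Gorenstein injective dimension, {\it Proc. Amer. Math. Soc.} 132 (2004), 1279--1283.

\bibitem{HLZ} Y. Hua, S.-J. Li, C. Zhang, $\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings, arXiv:2611.28900.

\bibitem{IK} S. Iyengar, H. Krause, Acyclicity versus total acyclicity for complexes over noetherian rings, {\it Doc. Math.} 11 (2006), 207--240.

\bibitem{KMOT} K. Kimura, Y. Mifune, Y. Otake, R. Takahashi, On strongly G-regular rings, arXiv:2608.08228.

\bibitem{Kr} H. Krause, The stable derived category of a noetherian scheme, {\it Compos. Math.} 141 (2005), 1128--1162.

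\bibitem{Li} W. Li, Virtually Gorenstein Artin algebras are weakly Gorenstein, arXiv:2608.10049.

\bibitem{Nee92} A. Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) 25 (1992), 547--566.

\bibitem{Nee08} A. Neeman, The homotopy category of flat modules, and Grothendieck duality, {\it Invent. Math.} 174 (2008), 255--308.

\bibitem{OAI} OpenAI, An algebra of infinite little finitistic dimension, preprint, September 2026, github.com/openai/math.

\bibitem{RG} M. Raynaud, L. Gruson, Crit\`eres de platitude et de projectivit\'e, {\it Invent. Math.} 13 (1971), 1--89.

\bibitem{RZ} C. M. Ringel, P. Zhang, Gorenstein-projective and semi-Gorenstein-projective modules, {\it Algebra Number Theory} 14 (2020), 1--36.

\bibitem{SS} J. \v Saroch, J. \v S\v tov\'\i\v cek, Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules, {\it Selecta Math. (N.S.)} 26 (2020), Paper No. 23.

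\bibitem{Sh} L. Shaul, Gorenstein symmetry can fail for noetherian rings, arXiv:2611.32871.

\bibitem{ZAD} F. Zareh-Khoshchehreh, M. Asgharzadeh, K. Divaani-Aazar, Gorenstein homology, relative pure homology and virtually Gorenstein rings, {\it J. Pure Appl. Algebra} 218 (2014), 2356--2366.

\end{thebibliography}
\end{document}
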